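# On the intrinsic size of lattice animals and lattice trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly random site animal or lattice tree with $n$ vertices in $\mathbb Z^d$ contains a self-avoiding path with at least $n^{(d-1)/(4d)-o(1)}$ vertices. This beats the volume bound $n^{1/d}$ for every $d\ge 6$, and the exponent does not vanish as $d\to\infty$. In $G_0\times\mathbb Z$, where $G_0$ is an arbitrary Cayley graph, we obtain $n^{1/5-o(1)}$, whereas the volume bound can be as small as $\log n$. The proof rests on a differential inequality that holds on every Cayley graph and gives the correct exponent in the mean-field regime.

The same argument shows that lattice animals can only fill space if their counting exponent is at most $7/4$.

## 1 Introduction

This paper bounds the size of a typical lattice animal from below, by comparing two ways of counting. Cutting at branch points shows that if short, bushy animals were typical, then they would be very numerous. Gluing them in many positions shows that they cannot be that numerous.

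### 1.1 Lattice animals

Let $G$ be an infinite Cayley graph with origin $o$. A *site animal* is a finite connected induced subgraph of $G$, and a *lattice tree* is a finite subtree of $G$. All our results hold for both species. We fix one of them and call its members *animals*. Let $a_n$ be the number of animals with $n$ vertices up to translation, and let $\lambda:=\limsup a_n^{1/n}$.

Georgakopoulos & Panagiotis [6] studied exponential growth rates of this kind, and related them to the percolation threshold. What the exponential rate does not reveal is the shape of a typical animal. In $\mathbb Z^d$ it is predicted that $a_n\approx n^{-\theta}\lambda^n$, and that the Euclidean diameter is about $n^\nu$ with $\nu>1/d$. Parisi & Sourlas [14] predicted $\theta=1,\ 3/2,\ 11/6$ for $d=2,3,4$, and Brydges & Imbrie [3] confirmed the first two values for a continuum model. Paths inside the animal are expected to have length at least $\sqrt n$ in every dimension.

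On the lattice, mean-field behaviour is known for lattice trees and bond animals in high dimensions, by the lace expansion of Hara & Slade [8]. Fitzner & van der Hofstad [5] reached $d\ge16$ for nearest-neighbour trees. The general results concern counting: an upper bound on $a_n$ by Madras [11], a lower bound by Janse van Rensburg [9], and ratio limit theorems (see Madras & Peters [12]). Outside the reach of the lace expansion, the only published lower bound on the size of an animal that we know of is that it must be large enough to contain $n$ vertices.

### 1.2 Long paths

Let $\ell(A)$ be the largest number of vertices in a self-avoiding path of the animal $A$. For a tree, $\ell(A)-1$ is its intrinsic diameter. Let $\mathbb P_n$ be the uniform measure on animals with $n$ vertices that contain $o$. Throughout, $c$ and $C$ are positive constants that do not depend on $n$, $h$ or $R$. Our main result is the following.

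**Theorem 1.1.** *Let $n\ge2$ and $h\ge1$.*

1. *If $G=\mathbb Z^d$ with $d\geq 2$, then*
$$\mathbb P_n(\ell\le h)\le \exp\big(C\log^2 n-c\,n\,h^{-4d/(d-1)}\big).$$
2. *If $G=G_0\times\mathbb Z$ is the Cartesian product of an arbitrary Cayley graph $G_0$ with $\mathbb Z$, then*
$$\mathbb P_n(\ell\le h)\le \exp\big(C\log^2 n-c\,n\,h^{-5}\big).$$

*In particular, with probability tending to $1$, we have $\ell\ge n^{(d-1)/(4d)}/\log n$ in the first case and $\ell\ge n^{1/5}/\log n$ in the second.*

No small parameter is involved, and $G_0$ may be amenable of any growth. If $G_0$ is a lamplighter graph, for example, then the volume constraint only gives $\ell\ge c\log n$.

### 1.3 A differential inequality

Define the truncated susceptibility
$$\chi_h(s):=\sum_{A\ni o,\ \ell(A)\le h}|A|\,e^{s(|A|-1)},$$
where $|A|$ is the number of vertices of $A$. This is a finite sum.

**Theorem 1.2.** *On every Cayley graph, and for all $h\geq 1$ and $s\in\mathbb R$,*
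$$\chi_h'(s)\le\big(h\,\chi_h(s)\big)^{3/2}.\tag{1}$$

Inequality (1) should be compared with the tree-graph bound $\chi'\le C\chi^3$ of Bovier, Fröhlich & Glaus [2] and Tasaki & Hara [15], the analogue of a percolation bound of Aizenman & Newman [1]. That bound cuts an animal into three arms at a branch point and discards their mutual avoidance. We keep the avoidance of each pair of arms, and decouple the three pairs with the Loomis–Whitney inequality. A square-root bound of similar form, for three-point connection probabilities in percolation, was obtained with decision trees by Gladkov [7].

Theorem 1.2 turns any upper bound on the susceptibility into a lower bound on $\ell$.

**Corollary 1.3.** *Let $G=G_0\times\mathbb Z$, and suppose that for some $\gamma\in[0,2)$ and all $0<z<1/\lambda$,*
$$\sum_{A\ni o}|A|z^{|A|}\le C(1-\lambda z)^{-\gamma}.$$
*Then $\mathbb P_n(\ell\le h)\le\exp\big(C\log^2n-c\,n\,h^{-3/(2-\gamma)}\big)$ for all $n\ge2$ and $h\ge1$.*

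Thus the mean-field value $\gamma=1/2$ by itself implies $\ell\ge \sqrt n/\log^2 n$ with high probability, which is the mean-field exponent for $\ell$.

### 1.4 Counting vs. density

Newman [13] proved that a discontinuous percolation transition would force the susceptibility to diverge fast. We obtain an analogue for animals. Here $\operatorname{diam}$ denotes the diameter in the $\ell^\infty$ norm of $\mathbb Z^d$.

**Theorem 1.4.** *Let $G=\mathbb Z^d$ with $d\ge2$, and suppose that for some $\kappa\in[0,1)$ and all $0<z<1/\lambda$,*
$$\sum_{A\ni o}z^{|A|}\le C(1-\lambda z)^{-\kappa}.$$
*Then for all $n\ge2$ and $R\ge1$,*
$$\mathbb P_n(\operatorname{diam}\le R)\le\exp\big(C\log^2n-c\,n\,R^{-3d/(4-4\kappa)}\big).$$

If $a_n\le Cn^{-\theta}\lambda^n$ with $1<\theta<2$, then we may take $\kappa=2-\theta$, and the diameter is at least $n^{4(\theta-1)/(3d)-o(1)}$. Hence any such bound with $\theta>7/4$ implies $\nu>1/d$. The predicted value of $\theta$ exceeds $7/4$ for every $d\ge4$.

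### 1.5 What is not proved

These results fall short of the central conjectures. We do not prove $\nu>1/d$ unconditionally, and Theorem 1.1 does not improve on the volume bound in $\mathbb Z^d$ for $d\le5$. For site animals, $\ell$ measures the longest path and not the chemical distance. Bond animals and percolation clusters are not covered. The question of [6], whether a unique surface-to-volume ratio maximises the growth rate, remains open.

### 1.6 Structure

Section 2 contains definitions and standard tools. Section 3 cuts animals at their branch points and proves Theorem 1.2. Section 4 glues animals together, to bound the number of those with small $\ell$. The remaining results are proved in Section 5.

## 2 Definitions and preliminaries

### 2.1 Summing up to translation

Let $G$ be a Cayley graph of a group $\Gamma$, with degree $\Delta$ and identity $o$. The group acts on $G$ by left multiplication, and we call these maps *translations*. For a function $F\ge0$ on animals, put
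$$\sum\nolimits^*_A F(A):=\sum_{A\ni o}\frac{F(A)}{|A|}.$$
In $\mathbb Z^d$, for invariant $F$, this is the sum over translation classes. In general we define $a_n:=\sum^*_{|A|=n}1$. It is standard that $1\le\lambda\le e\Delta$.

Every animal $A'$ can be written as $gA$ with $A\ni o$ in exactly $|A'|$ ways, one for each $g\in A'$. Therefore
$$\sum_{A'}F(A')=\sum\nolimits_A^*\sum_{g\in\Gamma}F(gA),\tag{2}$$
where the sum on the left is over all animals. Restricting to animals that contain $o$ gives the *re-rooting identity*
$$\sum_{A\ni o}F(A)=\sum_{A\ni o}\frac1{|A|}\sum_{v\in A}F(v^{-1}A).\tag{3}$$

A family of animals is *hereditary* if it is translation invariant and contains every animal that is a subgraph of one of its members. The families $\{\ell\le h\}$ and $\{\operatorname{diam}\le R\}$ are hereditary.

### 2.2 Skeletons

To treat both species at once, we represent each animal by a random spanning tree. A *labelled tree* is a finite subtree $T$ of $G$ together with labels $u_e\in[0,1]$ on its edges. We associate to it an animal $\overline T$ and a weight $\pi(T)\in[0,1]$.

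For lattice trees, let $\overline T:=T$ and $\pi(T):=1$.

For site animals, let $\overline T$ be the subgraph of $G$ induced by $V(T)$, and let
$$\pi(T):=\prod_{xy\in E(\overline T)\setminus E(T)}\Big(1-\max_{e\in[x,y]}u_e\Big),$$
where $[x,y]$ is the path from $x$ to $y$ in $T$. Suppose the remaining edges of $\overline T$ receive independent uniform labels. Then $\pi(T)$ is the probability that $T$ is the minimal spanning tree of $\overline T$.

In both cases, for every animal $A$,
$$\sum_{T:\ \overline T=A}\int\pi(T)\,du=1.\tag{4}$$

Given $z>0$, let $\mu$ be the measure on labelled trees containing $o$ that has density $z^{|T|-1}\pi(T)$ with respect to counting measure on trees and Lebesgue measure on labels. By (4), $\overline T$ equals a given animal $A\ni o$ with $\mu$-measure $z^{|A|-1}$. The density is translation invariant, so (3) also holds for integrals against $\mu$.

If two labelled trees $T_1,T_2$ share only the vertex $o$, then
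$$\pi(T_1\cup T_2)=\pi(T_1)\pi(T_2)\,k(T_1,T_2).$$
Here $k(T_1,T_2)\in[0,1]$ collects the factors of the edges between $T_1-o$ and $T_2-o$, and $k=1$ for lattice trees. Likewise, for three trees that pairwise share only $o$,
$$\pi(T_1\cup T_2\cup T_3)=\prod_i\pi(T_i)\prod_{i<j}k(T_i,T_j).\tag{5}$$

### 2.3 Two Loomis–Whitney inequalities

The first is the classical one [10]: every finite $A\subset\mathbb Z^d$ has a projection to a coordinate hyperplane with at least $|A|^{(d-1)/d}$ points. The second is its functional form in three variables, a special case of Finner's inequality [4].

**Lemma 2.1.** *Let $\Omega_1,\Omega_2,\Omega_3$ be $\sigma$-finite measure spaces, and let $K_{ij}:\Omega_i\times\Omega_j\to[0,1]$ be measurable for $i<j$. Then*
$$\int K_{12}K_{13}K_{23}\le\prod_{i<j}\Big(\int K_{ij}\Big)^{1/2}.$$

*Proof.* Apply the Cauchy–Schwarz inequality on $\Omega_3$, and then on $\Omega_1\times\Omega_2$. This bounds the left side by $\prod_{i<j}(\int K_{ij}^2)^{1/2}$. Now use $K_{ij}^2\le K_{ij}$. ∎

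## 3 Branch points

Given a hereditary family $\mathcal C$ and $z>0$, put
$$S_q:=\sum_{o\in A\in\mathcal C}|A|^q z^{|A|-1}.$$

**Proposition 3.1.** *Let $\mathcal C$ be hereditary.*

1. *If $\ell(A)\le h$ for every $A\in\mathcal C$, then $S_2\le(hS_1)^{3/2}$.*
2. *If $G=\mathbb Z^d$ and $\operatorname{diam}(A)\le R$ for every $A\in\mathcal C$, then $S_2\le(2R+1)^{3d/2}S_0^3$.*

*Proof.* The *median* of three vertices of a tree is the unique vertex lying on all three paths between them. Each of the $|T|^3$ ordered triples has exactly one median, so re-rooting gives
$$S_2=\int \mathbf 1[\overline T\in\mathcal C]\ \#\{(x_1,x_2,x_3)\in V(T)^3\text{ with median }o\}\,d\mu(T).\tag{6}$$

For a tree $T\ni o$ and a vertex $x\ne o$ of $T$, let $T_x$ consist of $o$, the component of $T-o$ containing $x$, and the edge joining them. Let $T_o:=\{o\}$.

Consider a triple with median $o$. Put $T_1:=T_{x_1}$ and $T_2:=T_{x_2}$, and let $T_3$ be the subtree formed by $o$ and all remaining edges of $T$. Then $x_i\in T_i$, the three trees pairwise share only $o$, and their union is $T$.

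Let $\Omega_3$ be the space of pairs $(T,x)$, where $T\ni o$ is a labelled tree and $x\in V(T)$. Equip it with $\mu$ times counting measure on $x$. Let $\Omega_1=\Omega_2$ be its subspace on which $T_x=T$. Define
$$K_{ij}:=k(T_i,T_j)\ \mathbf 1\big[V(T_i)\cap V(T_j)=\{o\},\ \overline{T_i\cup T_j}\in\mathcal C\big].$$

The above decomposition is injective. If $\overline T\in\mathcal C$, then all three indicators equal $1$, because $\mathcal C$ is hereditary. Since $|T|-1=\sum_i(|T_i|-1)$, it follows from (5), (6) and Lemma 2.1 that
$$S_2\le\int K_{12}K_{13}K_{23}\le\prod_{i<j}\Big(\int K_{ij}\Big)^{1/2}.\tag{7}$$
It remains to bound $\int K_{ij}$.

For the first assertion, map a pair $(T_i,x_i),(T_j,x_j)$ with $K_{ij}>0$ to the triple $(T,x_i,x_j)$, where now $T:=T_i\cup T_j$. This map is injective, because $i\le2$ and so $T_i=T_{x_i}$. The density of $\mu$ at $T$ is the product of the densities at $T_i$ and $T_j$ and of $k(T_i,T_j)$. Moreover, $o$ lies on the path $[x_i,x_j]$. Re-rooting once more,
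$$\begin{aligned}\int K_{ij}&\le\int\mathbf 1[\overline T\in\mathcal C]\ \#\{(x,y):o\in[x,y]\}\,d\mu\\&=\int\frac{\mathbf 1[\overline T\in\mathcal C]}{|T|}\sum_{x,y\in V(T)}|[x,y]|\,d\mu\ \le\ hS_1.\end{aligned}$$
The last step holds because $[x,y]$ is a self-avoiding path of $\overline T$, and so has at most $h$ vertices.

For the second assertion, we use $k\le1$, (4) and (3) to obtain
$$\int K_{ij}\le\sum\nolimits^*_{A\in\mathcal C}\sum\nolimits^*_{B\in\mathcal C}|A||B|\,z^{|A|+|B|-2}\,N(A,B).$$
Here $N(A,B)$ is the number of pairs $(a,b)\in A\times B$ such that $A-a$ and $B-b$ share only the vertex $o$. Such a pair is determined by the vector $a-b$, since $a$ is the only common vertex of $A$ and $B+(a-b)$. This vector takes at most $(2R+1)^d$ values. Hence $\int K_{ij}\le(2R+1)^dS_0^2$.

Substituting these two bounds in (7) completes the proof. ∎

*Proof of Theorem 1.2.* Let $\mathcal C=\{\ell\le h\}$ and $z=e^s$. Then $\chi_h(s)=S_1$ and $\chi_h'(s)\le S_2$, so the first part of Proposition 3.1 applies. ∎

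Inequality (1) allows us to carry a bound on $\chi_h$ across the critical point $s_c:=-\log\lambda$. Let $a_n(h):=\sum^*_{|A|=n,\ \ell(A)\le h}1$.

**Lemma 3.2.** *If $\varepsilon>0$ and $\chi_h(s_c-\varepsilon)\le 1/(4h^3\varepsilon^2)$, then for every $n$,*
$$a_n(h)\le\frac{\lambda^{n}e^{-\varepsilon(n-1)}}{(\varepsilon n)^2}.$$

*Proof.* By (1), the derivative of $\chi_h^{-1/2}$ is at least $-h^{3/2}/2$. This function is at least $2h^{3/2}\varepsilon$ at $s_c-\varepsilon$, hence at least $h^{3/2}\varepsilon$ at $s_c+\varepsilon$. Therefore
$$n^2a_n(h)\,e^{(s_c+\varepsilon)(n-1)}\le\chi_h(s_c+\varepsilon)\le h^{-3}\varepsilon^{-2}.$$
The assertion follows because $h\ge1$ and $\lambda\ge1$. ∎

## 4 Gluing

From now on $G=G_0\times\mathbb Z$. This includes $\mathbb Z^d$, where any coordinate can play the role of the factor $\mathbb Z$. Let $\tau$ be the generator of that factor, and call the orbits of $\tau$ *columns*.

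### 4.1 Sliding

For animals $A$ and $B$, let $M(A,B)$ be the number of $g\in\Gamma$ with $\operatorname{dist}(A,gB)=2$. The following sliding argument is due to Madras [11] in $\mathbb Z^d$.

**Lemma 4.1.** *We have $M(A,B)\ge|A|/\ell(A)$. If $G=\mathbb Z^d$, then also $M(A,B)\ge|A|^{(d-1)/d}$.*

*Proof.* We may assume that $o\in B$. Fix $a\in A$, and consider $\operatorname{dist}(A,\tau^taB)$ for $t=0,1,2,\dots$. It starts at $0$ and tends to infinity. Since $\tau$ is a central generator, multiplication by $\tau$ moves each vertex to a neighbour, so the distance changes by at most $1$ at each step. Hence it equals $2$ for some $t$.

The element $\tau^ta$ lies in the column of $a$. Thus $M(A,B)$ is at least the number of columns that meet $A$.

Two vertices of $A$ in the same column differ in height by less than $\ell(A)$. So each column contains at most $\ell(A)$ vertices of $A$, which proves the first bound. The second follows by sliding in the direction provided by the Loomis–Whitney inequality. ∎

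Let $\mathcal A,\mathcal B$ be translation-invariant families of animals. A vertex $v$ of an animal $D$ is a *joint* if $D-v$ has exactly two components, one in $\mathcal A$ and the other in $\mathcal B$. Write $J(D)$ for the number of joints of $D$. We use the weight
$$w(A):=\lambda^{-(|A|+1)},$$
so that $w(D)=w(A)w(B)$ whenever $A$ and $B$ are the two components at a joint.

**Lemma 4.2.** *We have*
$$\sum\nolimits^*_{A\in\mathcal A}\sum\nolimits^*_{B\in\mathcal B}w(A)w(B)M(A,B)\le2\sum\nolimits_D^*w(D)J(D).$$

*Proof.* Consider the pairs $(A',B')\in\mathcal A\times\mathcal B$ that are at distance $2$ and are both adjacent to $o$. Give each such pair the weight $w(A')w(B')$.

Apply (2) to each coordinate, writing $A'=v^{-1}A$ and $B'=v^{-1}gB$. The conditions become that $\operatorname{dist}(A,gB)=2$ and that $v$ is adjacent to both $A$ and $gB$. At least one such $v$ exists whenever the distance is $2$. So the total weight of these pairs is at least the left side of the lemma.

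Each pair gives an animal $D$ with vertex set $V(A')\cup\{o\}\cup V(B')$; for trees, we join $o$ to each of $A'$ and $B'$ by one edge. The vertex $o$ is a joint of $D$, and $D$ determines the pair up to order. The lemma now follows from (3). ∎

The next observation says that balanced joints are few when $\ell$ is small.

**Lemma 4.3.** *Let $D$ be an animal with $|D|<3q$. Then there are at most $\ell(D)$ vertices $v$ for which $D-v$ has exactly two components, each with at least $q$ vertices.*

*Proof.* We may assume that there is such a vertex. Take a spanning tree of $D$, and let $Q$ be its minimal subtree containing all such vertices. It suffices to show that $Q$ is a path.

If not, then $Q$ has three leaves $v_1,v_2,v_3$, all of which have the stated property. The graph $Q-v_i$ is connected, so it lies in one component of $D-v_i$. Let $O_i$ be the other component.

For $j\ne i$, the set $O_i\cup\{v_i\}$ is connected, avoids $v_j$, and meets $Q-v_j$. It is therefore disjoint from $O_j$. Hence $O_1,O_2,O_3$ are disjoint and $|D|\ge3q$, a contradiction. ∎

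### 4.2 Animals without long paths

For real numbers $m\ge4$ and $H\ge2$, define
$$\mathcal A(m,H):=\{A:\ m\le|A|+1<5m/4,\ \ \ell(A)+1\le H\},$$
and let $U(m,H):=\sum^*_{A\in\mathcal A(m,H)}w(A)$.

**Proposition 4.4.** *We have $U(m,H)\le8H/\varphi$, where $\varphi:=(m-1)/H$. In $\mathbb Z^d$ the same bound holds with $\varphi:=(m-1)^{(d-1)/d}$.*

*Proof.* Let $\mathcal A_j:=\mathcal A(2^jm,2^jH)$ and $U_j:=U(2^jm,2^jH)$. By Lemma 4.1, $M(A,B)\ge\varphi$ for all $j\ge0$ and all $A,B\in\mathcal A_j$.

Apply Lemma 4.2 with $\mathcal A=\mathcal B=\mathcal A_j$, and suppose that $D$ has a joint $v$, with components $A$ and $B$. Then $|D|+1=(|A|+1)+(|B|+1)$. Deleting $v$ from a path of $D$ leaves at most two paths, each contained in $A$ or in $B$. It follows that $D\in\mathcal A_{j+1}$.

Put $q:=2^jm-1$. Both components at any joint of $D$ have at least $q$ vertices. Since $m\ge4$, we also have $|D|<\tfrac52\,2^jm-1\le3q$. So Lemma 4.3 gives $J(D)\le2^{j+1}H$, and hence
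$$\varphi\,U_j^2\le2^{j+2}H\,U_{j+1}.$$

Thus the numbers $V_j:=\varphi U_j/(2^{j+3}H)$ satisfy $V_{j+1}\ge V_j^2$, and so $V_0\le V_j^{1/2^j}$ for all $j$. The definition of $\lambda$ gives $\limsup_j U_j^{1/2^j}\le1$. Therefore $V_0\le1$, as claimed. ∎

### 4.3 A lower bound on the number of animals

The following bound was obtained for trees in $\mathbb Z^d$ by Janse van Rensburg [9]. We include a proof that covers our setting.

**Lemma 4.5.** *We have $a_n\ge\lambda^n\exp(-C\log^2n)$ for all $n\ge2$.*

*Proof.* Let $b_n:=a_n\lambda^{-n}$. We first claim that for every integer $m\ge1$,
$$\sum_{t=m}^{\Delta m}t\,b_t\ge\frac1{8\Delta^2m}.\tag{8}$$

Take an animal with $N$ vertices containing $o$, and root a spanning tree of it at $o$. While more than $\Delta m$ vertices remain, remove a minimal subtree of descendants with at least $m$ vertices. Such a subtree has at most $1+\Delta(m-1)\le\Delta m$ vertices. This splits the animal into a root piece with at most $\Delta m$ vertices and $j\ge N/(\Delta m)-1$ further pieces with sizes in $[m,\Delta m]$.

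The animal can be recovered from the following data:

- the root piece;
- the plane tree formed by the pieces, for which there are at most $4^j$ choices;
- for each further piece, the edge attaching it to its parent piece, for which there are at most $\Delta^2m$ choices;
- each further piece, rooted at its end of that edge, for which there are $ta_t$ choices of size $t$.

Consequently, for a constant $C_m$ independent of $N$,
$$Nb_N\le C_m\sum_{j\ge N/(\Delta m)-1}\Big(4\Delta^2m\sum_{t=m}^{\Delta m}t\,b_t\Big)^j.$$
If (8) failed, then $b_N$ would decay exponentially, contradicting the definition of $\lambda$. This proves the claim.

Now let $n\ge3\Delta$ and $m:=\lfloor n/(3\Delta)\rfloor$. By (8) there is $t\in[m,n/3]$ with $b_t\ge cn^{-3}$. Apply Lemma 4.2 to the families of all animals of sizes $t$ and $n-t-1$, using $M\ge1$ and $J\le n$. This gives
$$b_n\ge\frac{b_t\,b_{n-t-1}}{2\lambda n}\ge cn^{-4}\,b_{n-t-1}.$$
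Since $n-t-1\le(1-\frac1{3\Delta})n$, we reach a size below $3\Delta$ after $O(\log n)$ iterations. The lemma follows. ∎

## 5 Proofs of the main results

We will use the following consequence of Lemma 4.5. Suppose that a translation-invariant family $\mathcal F$ satisfies
$$\sum\nolimits^*_{A\in\mathcal F,\ |A|=n}1\le C\lambda^ne^{-\varepsilon(n-1)}\quad\text{whenever }\varepsilon n\ge1,$$
for some $\varepsilon\in(0,1]$. Then for all $n\ge2$,
$$\mathbb P_n(\mathcal F)\le\exp(C\log^2n-\varepsilon n).\tag{9}$$
Indeed, (9) is trivial when $\varepsilon n<1$, provided $C$ is large enough.

*Proof of Theorem 1.1.* Let $(\beta,L):=(\frac{d-1}d,\,1)$ in the first case, and $(\beta,L):=(1,\,h)$ in the second. Proposition 4.4 gives
$$U(m,h+1)\le ChL\,m^{-\beta}\qquad\text{for all }m\ge4.$$

Let $m_i:=4(5/4)^i$. Every animal with $|A|\ge3$ and $\ell(A)\le h$ belongs to $\mathcal A(m_i,h+1)$ for some $i\ge0$. Therefore, for $0<\varepsilon\le1$,
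$$\begin{aligned}\chi_h(s_c-\varepsilon)&=\lambda^2\sum\nolimits^*_{\ell(A)\le h}|A|^2w(A)\,e^{-\varepsilon(|A|-1)}\\&\le C+ChL\sum_{i\ge0}m_i^{2-\beta}e^{-\varepsilon m_i}\ \le\ ChL\,\varepsilon^{\beta-2}.\end{aligned}$$

If $c$ is small enough and $\varepsilon:=c\,(h^4L)^{-1/\beta}$, then the right side is at most $1/(4h^3\varepsilon^2)$. Lemma 3.2 and (9) now yield
$$\mathbb P_n(\ell\le h)\le\exp(C\log^2n-\varepsilon n).$$
Here $\varepsilon=ch^{-4d/(d-1)}$ in the first case and $\varepsilon=ch^{-5}$ in the second. For the values of $h$ in the last sentence of the theorem we have $\varepsilon n\ge c\log^4n$, so the bound tends to $0$. ∎

*Proof of Corollary 1.3.* The hypothesis gives $\chi_h(s_c-\varepsilon)\le C\varepsilon^{-\gamma}$ for $0<\varepsilon\le1$, uniformly in $h$. So Lemma 3.2 applies with $\varepsilon:=ch^{-3/(2-\gamma)}$, and (9) completes the proof. ∎

*Proof of Theorem 1.4.* Define
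$$g(s):=\sum_{A\ni o,\ \operatorname{diam}(A)\le R}e^{s(|A|-1)}.$$
This function is positive, increasing and convex. The second part of Proposition 3.1 gives
$$g''\le\Lambda g^3,\qquad\text{where }\Lambda:=(2R+1)^{3d/2}.$$

By the hypothesis, $g(s_c-\varepsilon)\le B:=C\varepsilon^{-\kappa}$ for $0<\varepsilon\le1$. Hence at $s_0:=s_c-2\varepsilon$ we have $g(s_0)\le B$ and, by convexity, $g'(s_0)\le B/\varepsilon$.

Choose $\varepsilon:=cR^{-3d/(4-4\kappa)}$, with $c$ so small that $600\,\Lambda B^2\varepsilon^2\le1$. If $s\le s_0+3\varepsilon$ and $g\le5B$ on $[s_0,s]$, then Taylor's formula gives
$$g(s)\le B+3B+\tfrac92\varepsilon^2\Lambda(5B)^3<5B.$$
By continuity, $g(s_c+\varepsilon)\le5B\le C/\varepsilon$. Keeping only the terms with $|A|=n$, we obtain
$$\sum\nolimits^*_{|A|=n,\ \operatorname{diam}(A)\le R}1\le\frac{C\lambda^ne^{-\varepsilon(n-1)}}{\varepsilon n}.$$
The theorem follows from (9). ∎

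## 6 Conclusion

We obtained polynomial lower bounds on the length of paths in typical animals, with exponents that stay bounded away from zero however large the dimension is. Theorem 1.2 holds on every Cayley graph, and the factor $\mathbb Z$ was needed only to slide one animal against another. Does Theorem 1.1 hold, with a universal exponent, on every infinite Cayley graph? Can that exponent be taken to be $1/2$?

Theorem 1.1 also bears on the Euclidean size. Suppose that the paths of a typical animal are at least diffusive, in the sense that $\ell\le\operatorname{diam}^{2+o(1)}$. Then the diameter is at least $n^{(d-1)/(8d)-o(1)}$, which gives $\nu>1/d$ for all $d\ge10$. Can such a comparison be proved?

Finally, our argument uses that the factors $k(T_i,T_j)$ are at most $1$. Distinct parts of a percolation cluster can share boundary, which makes them attract each other. Is there a substitute for (1) throughout the subcritical phase?
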